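\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bq}{\mathbf q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
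\newcommand{\sP}{\mathsf P}
\newcommand{\sx}{\mathsf x}
\newcommand{\pt}{\mathsf p}
\newcommand{\eps}{\epsilon}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Mbar}{\overline{\mathcal M}}

\begin{document}

\title[All-genus quantum Lefschetz theorem]{All-Genus Quantum Lefschetz Theorem for Powers of the Canonical Bundle via Virasoro Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of extending the hypergeometric modification of the quantum Lefschetz theorem from genus zero to all genera. We solve it for twists by line bundles proportional to the canonical class, on any smooth projective variety $X$ satisfying the Virasoro constraints. Semisimplicity is not assumed. For the local Calabi--Yau varieties $K_X\oplus\cO$ ($\dim X$ odd) and $K_X^2\oplus K_X^{-1}\oplus\cO$ ($\dim X$ even), the formula consists of a hypergeometric change of variables and a Gaussian contraction of finite rank, and it is equivalent to the Virasoro constraints. In particular, for a threefold with $H^{>0}(X,\cO)=0$ we express the Gromov--Witten series of the Calabi--Yau fivefold $K_X\times\bC$ in closed form through the point descendants of $X$.
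\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

A basic task of mirror symmetry is to compute the Gromov--Witten theory of a variety $X$ twisted by a vector bundle from the theory of $X$ itself. There are two general tools. The quantum Riemann--Roch theorem of Coates and Givental \cite{CG}, which extends the Hodge integral equations of \cite{FP}, holds in every genus. Its operator has a pole in the loop variable $z$, and this pole moves the origin to a point of the big quantum cohomology. The quantum Lefschetz theorem \cite{Giv96,Kim,Lee,CG,CCIT} removes the displacement. It produces a point of the twisted theory from the small $J$-function, by multiplying the term of degree $\beta$ by factors
\[
\prod_{k=1}^{L\cdot\beta}\bigl(\lambda+c_1(L)+kz\bigr)^{\pm1}.
\]
This hypergeometric modification is a statement about genus zero only.

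One is led to ask whether the hypergeometric modification is the genus-zero part of an identity between total descendant potentials. It cannot simply be quantized, because in general it is not a symplectic transformation. This paper answers the question for line bundles whose first Chern classes are rational multiples of $c_1(X)$. These include all line bundles on projective spaces, on Grassmannians and on Fano varieties of Picard rank one, as well as the canonical bundle of any variety.

In positive genus, explicit results on twisted theories have mostly used a torus action or semisimplicity \cite{Giv01,Tel}. Examples are the holomorphic anomaly equation for local $\bP^2$ \cite{LP} and the remodeling theorem for toric Calabi--Yau threefolds \cite{FLZ}. For the canonical bundle of a general base, Iritani, Mann and Mignon \cite{IMM} identified the genus-zero theory with the second structure connection of $X$, which also underlies Dubrovin's almost duality \cite{Dub}.

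The closest all-genus results concern the two simplest targets. For a point, Alexandrov \cite{Ale15} and X.~Liu and G.~Wang \cite{LW16} used an element of the Virasoro group to trade a Hodge twist for a linear change of variables. The Hodge--WK correspondence \cite{Ale21,YZ} identifies the Witten--Kontsevich potential with a special cubic Hodge potential after such a change. For $\bP^1$, a linear equivalence with the anti-diagonal resolved conifold was conjectured in \cite{LYZZ}. It was proved by Xiong, Yu and Zhou \cite{XYZ}, who compare two spectral curves whose projections differ by $x\mapsto\log x$.

Local Calabi--Yau fivefolds give a further reason to look for such formulas. Their equivariant Gromov--Witten series are expected to compute the membrane index of M-theory \cite{NO,BS,GPS}. Even in primitive classes this leads to conjectures on quintuple Hodge integrals, which are proved in \cite{GPS} in two limits of the weights.

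In this paper we attach to each twist a reparametrization of a formal line, and we let it act through the Virasoro operators of Eguchi, Hori, Xiong and Katz \cite{EHX}. This requires no torus action on $X$ and no semisimplicity, but it does require the Virasoro constraints. They are theorems for varieties with semisimple quantum cohomology \cite{Giv01,Tel}, for curves \cite{OP}, and for toric bundles over a base that satisfies them \cite{CGT}. Proofs have recently been posted for projective complete intersections \cite{OAI} and for all smooth projective varieties \cite{LW26}. The authors of \cite{LW26} state that they have not yet verified their argument independently, so we keep the constraints as an explicit hypothesis.

\medskip
\noindent\textbf{Main results.}
Let $X$ be a connected smooth complex projective variety of dimension $n$. Put $H=H^*(X;\bC)$, $c=c_1(T_X)$ and $d_\beta=\int_\beta c$. A \emph{twist} is a finite collection of line bundles $L_i$, together with numbers
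\[
a_i\in\mathbb Q,\qquad w_i\in\bC^*,\qquad \sigma_i=\pm1,
\qquad\text{such that}\qquad c_1(L_i)=-a_ic .
\]
The twisted theory inserts $\prod_i e(R\pi_*f^*L_i)^{-\sigma_i}$, where the fibers of $L_i$ have equivariant weight $w_i\lambda$. We set $\eps=1/\lambda$. The total descendant potentials $\cD^X$ and $\cD^{\tw}$, normalized in Section~\ref{subsec:potentials}, are regarded as functions of the dilaton-shifted variable $\bq=t(z)-z\mathbf 1$.

Grade $\cH=H[z,z^{-1}]$ by declaring that
\begin{equation}
z^k\phi\in\cH_j,\qquad j=k+p+\frac{1-n}2,\qquad\text{for }\phi\in H^{p,*}.
\label{eq:weight}
\end{equation}
Let $\sN$ be multiplication by $j$ on $\cH_j$, and let $\ell_0=\sN+c/z$. With $B_k(a)$ the Bernoulli polynomials, put
\begin{equation}
\Phi(a;u)=\exp\sum_{k\geq1}\frac{B_{k+1}(a)}{k(k+1)}u^k,
\qquad
\Delta(c,z)=\prod_i\Phi\Bigl(1+\frac{a_ic}{z};\frac{\eps z}{w_i}\Bigr)^{-\sigma_i}.
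\label{eq:Delta}
\end{equation}
The hypergeometric modification extends to a linear operator $\sM$ on $\cH[[\eps]]$; see \eqref{eq:M}. Define a series $\varphi(x)=x+O(\eps)$ by
\begin{equation}
\varphi(\xi(y))=W(y),\qquad
W(y)=y\prod_i\Bigl(1-\frac{\eps a_iy}{w_i}\Bigr)^{-\sigma_ia_i},\qquad
\xi(y)=\int_0^y y\,d\log W .
\label{eq:phi}
\end{equation}
Let $\sH$ be the operator that multiplies $\cH_j$ by
\begin{equation}
h_j=\Delta(c,z)\sum_{m\geq0}\ \prod_{k=1}^m\bigl(c+(j+k)z\bigr)\cdot
[x^m]\Bigl(\frac{\varphi(x)}x\Bigr)^{j+c/z}.
\label{eq:h}
\end{equation}
Finally, write the class of the diagonal as $\sum_\alpha\phi_\alpha\otimes\phi^\alpha$ with Hodge-homogeneous factors, and set
\begin{equation}
V=-\sum_{k\geq0}\sum_\alpha\phi_\alpha z^k\otimes
\sH^{-1}\bigl[\sH\bigl(\phi^\alpha(-z)^{-k-1}\bigr)\bigr]_+ .
\label{eq:V}
\end{equation}
Here $[\,\cdot\,]_+$ discards negative powers of $z$. We write $V(\partial,\partial)$ for the corresponding second-order differential operator with constant coefficients.

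\begin{theorem}[All-genus quantum Lefschetz theorem]
\label{thm:general}
For every twist the following hold.
\begin{enumerate}[(i)]
\item The series $h_j$ contain no negative powers of $z$. The operator $\sH$ carries the untwisted symplectic form to the twisted one. Moreover $\sM=\sH\sP$, where each coefficient of $\sP=1+O(\eps)$ is a polynomial in $z$ and $z\ell_0$.
\item If $X$ satisfies the Virasoro constraints, then
\begin{equation}
\cD^{\tw}(\sH\bq)=\exp\Bigl(\frac\hbar2V(\partial,\partial)\Bigr)\cD^X(\bq).
\label{eq:main}
\end{equation}
\end{enumerate}
\end{theorem}

The factor $\sP$ only moves points within the rulings of the genus-zero cone. Hence the genus-zero part of \eqref{eq:main} contains the quantum Lefschetz theorem for the small $J$-function; see Remark~\ref{rem:genus-zero}.

The formula is simplest for the \emph{canonical twist}. By this we mean the equivariant theory of the local Calabi--Yau variety
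\begin{equation}
Y=\begin{cases}
\operatorname{Tot}(K_X\oplus\cO)\text{ with weights }(1,-1),& n\text{ odd},\\
\operatorname{Tot}(K_X^2\oplus K_X^{-1}\oplus\cO)\text{ with weights }(2,-1,-1),& n\text{ even}.
\end{cases}
\label{eq:Y}
\end{equation}
Here all $\sigma_i=1$, and $a_i$ is the exponent of $K_X$. Put $\delta=0$ for odd $n$ and $\delta=1$ for even $n$.

\begin{theorem}
\label{thm:canonical}
For the canonical twist the following hold.
\begin{enumerate}[(i)]
\item With $k$ running over $j+\mathbb Z$,
\begin{equation}
h_j=(1-\eps c)^\delta\,
\frac{\prod_{j<k\leq0}\bigl(1-\eps(c+kz)\bigr)}{\prod_{0<k\leq j}\bigl(1-\eps(c+kz)\bigr)}.
\label{eq:h-canonical}
\end{equation}
\item The tensor $V$ has finite rank over $\bC[[\eps]]$. It vanishes for $n\leq1$. For $n=2,3$ and $\nu=(n-1)/2$,
\begin{equation}
\frac12V(\partial,\partial)=\sum_{k\geq0}(-1)^k\eps^{k+1}\nu(\nu+1)\cdots(\nu+k)
\sum_{\phi^\alpha\in H^{0,*}}\partial_{\phi_\alpha z^k}\partial_{\phi^\alpha}.
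\label{eq:V-low}
\end{equation}
\item The identity \eqref{eq:main} holds if and only if $X$ satisfies the Virasoro constraints.
\end{enumerate}
\end{theorem}

For a threefold the contraction can be carried out completely. Define $\mathsf Z_\beta(Y)$ by
\[
1+\sum_{\beta\neq0}Q^\beta\,\mathsf Z_\beta(Y)
=\exp\sum_{\beta\neq0}\sum_{g\geq0}Q^\beta\int_{[\Mbar_g(Y,\beta)]^{\vir}}1 .
\]
Let $\langle\,\cdot\,\rangle'_{g,\beta}$ denote the disconnected invariants of $X$ without contracted connected components, and let $\pt$ be the point class.

\begin{theorem}
\label{thm:threefold}
Let $X$ be a threefold with $H^{>0}(X,\cO)=0$ that satisfies the Virasoro constraints. For every $\beta\neq0$,
\begin{equation}
\mathsf Z_\beta(K_X\times\bC)=(-1)^{d_\beta}\sum_{g\in\mathbb Z}(-\lambda^2)^{g-1}
\Bigl\langle\exp\Bigl((d_\beta-1)\lambda^2\sum_{k\geq0}(k+1)!\,\tau_k(\pt)\Bigr)\Bigr\rangle'_{g,\beta}.
\label{eq:threefold}
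\end{equation}
\end{theorem}

For dimension reasons, only finitely many terms of the exponential contribute to \eqref{eq:threefold}.

\begin{remark}
For a point, Theorem~\ref{thm:canonical} is a form of the Hodge--WK correspondence. For $\bP^1$ it is the counterpart, for $\cO(-2)\oplus\cO$, of the anti-diagonal theorem of \cite{XYZ}. We do not treat line bundles that are not proportional to $K_X$. When $\sigma_i=-1$, the twisted invariants of positive genus differ from the invariants of the zero locus of a section. Comparing those two is a separate problem, studied for instance in \cite{FL}, and we make no claim about it.
\end{remark}

\medskip
\noindent\textbf{Outline of the proof.}
We factor $\sH$ as the quantum Riemann--Roch operator times a symmetry of $\cD^X$. There are three steps.

\medskip
\noindent\textit{1. A reparametrization attached to the twist.}
The operators $z$ and $\ell_0$ satisfy the same relation as $\int_0^x$ and $x\partial_x$, and the Virasoro operators correspond to the vector fields $x^{m+1}\partial_x$. The substitution $x\mapsto\varphi(x)$ therefore defines an element $\sG$ of the Virasoro group acting on $\cH[[\eps]]$, and \eqref{eq:h} says that $\sH=\Delta\sG$. For the canonical twist, $\varphi(x)=(e^{\eps x}-1)/\eps$.

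\medskip
\noindent\textit{2. Cancellation of the pole.}
Both $\Delta$ and $\sG$ contain negative powers of $z$. The relation $d\xi=y\,d\log W$ is exactly what makes them cancel in the logarithmic derivative of $\Delta\sG$ with respect to $\eps$. The comparison with $\sM$ then reduces to a degree count.

\medskip
\noindent\textit{3. Quantization and extraction of invariants.}
All operators involved raise the grading \eqref{eq:weight}, so quantization has no anomaly. The quantization of $\sG$ fixes $\cD^X$, which gives \eqref{eq:main}. For threefolds we evaluate the remaining contraction by the string equation and Lagrange inversion.

\subsection*{Overview of the paper}
Section~\ref{sec:GW} fixes the potentials and states the results we quote. Section~\ref{sec:operators} constructs $\sG$ and compares $\sH$ with the hypergeometric modification. Section~\ref{sec:proof} proves the three theorems and tests the last one against a membrane index. Section~\ref{sec:conclusion} lists some remaining questions.

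\section{Twisted Gromov--Witten theories and quantization}
\label{sec:GW}

In this section we define the potentials and set up quantization for a group of graded operators. We then state the quantum Riemann--Roch theorem and the Virasoro constraints in that language. Odd cohomology classes are allowed and are handled by the Koszul sign rule.

\subsection{The twisted theories and their potentials}
\label{subsec:potentials}

Let $\pi$ and $f$ be the universal curve and the universal map over $\Mbar_{g,m}(X,\beta)$. Write $c_u(E)=\sum_ku^kc_k(E)$ for the Chern polynomial of a virtual bundle. For $t(z)\in H[z]$, define
\begin{equation}
\log\cD^{\tw}=\sum_{g,m,\beta}\frac{\hbar^{g-1}Q^\beta}{m!}
\int_{[\Mbar_{g,m}(X,\beta)]^{\vir}}
\prod_ic_{\eps/w_i}(R\pi_*f^*L_i)^{-\sigma_i}\prod_{l=1}^m\operatorname{ev}_l^*t(\psi_l).
\label{eq:potential}
\end{equation}
Unstable terms are omitted. Setting $\eps=0$ gives $\cD^X$.

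The equivariant Euler classes differ from the Chern polynomials in \eqref{eq:potential} by the factor $\prod_i(w_i\lambda)^{-\sigma_i(L_i\cdot\beta+1-g)}$, which amounts to a rescaling of $\hbar$ and $Q$. By virtual localization \cite{GP}, the invariants of the variety \eqref{eq:Y} are thus those of \eqref{eq:potential} multiplied by
\begin{equation}
(-\lambda^2)^{g-1}\lambda^{d_\beta}\quad(n\text{ odd}),
\qquad
(2\lambda^3)^{g-1}(-4\lambda)^{d_\beta}\quad(n\text{ even}).
\label{eq:normalization}
\end{equation}

Let $\Lambda$ be the Novikov ring. All identities between potentials take place in the module
\[
\mathcal F=\cD^X\cdot\Lambda[[t]]((\hbar))[[\eps]],
\]
which contains $\cD^{\tw}$. A linear substitution $\bq\mapsto\bq+O(\eps)$ is defined by Taylor expansion in $\eps$.

\subsection{Quantization of graded operators}

The untwisted and twisted symplectic forms are
\[
\Omega(f_1,f_2)=\operatorname*{Res}_{z=0}\int_Xf_1(-z)f_2(z)\,dz,
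\qquad
\Omega^{\tw}(f_1,f_2)=\Omega(\kappa f_1,\kappa f_2),
\]
where $\kappa=\prod_i(1-\eps a_ic/w_i)^{-\sigma_i/2}$. We use the polarization $\cH_+=H[z]$, $\cH_-=z^{-1}H[z^{-1}]$.

An even operator has \emph{degree} $m$ if it maps each $\cH_j$ to $\cH_{j+m}$. The spaces $\cH_j$ are finite-dimensional, and they lie in $\cH_\pm$ for $\pm j\gg0$. The off-diagonal blocks of such an operator therefore have finite rank. If $A$ has degree $m$ and is infinitesimally symplectic for $\Omega$, its quantization \cite{Giv01,CG} is the operator on $\mathcal F$ given by
\begin{equation}
\widehat A=\frac1{2\hbar}\Omega(A\bq,\bq)-\partial_{[A\bq]_+}
-\frac\hbar2\sum_{k\geq0}\sum_\alpha
\partial_{\phi_\alpha z^k}\,\partial_{[A(\phi^\alpha(-z)^{-k-1})]_+}.
\label{eq:quantization}
\end{equation}
Here $\partial_u$ is the derivative in the direction $u\in\cH_+$.

Let $\cG$ be the group of $\Omega$-symplectic operators $U=1+\sum_{m\geq1}\eps^mU_m$ with $U_m$ of degree $m$. For $U\in\cG$ put $\widehat U=\exp\widehat{\log U}$. The exponential converges $\eps$-adically.

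\begin{lemma}
\label{lem:quantization}
\leavevmode
\begin{enumerate}[(i)]
\item If $A$ and $A'$ are infinitesimally symplectic of positive degree, then $[\widehat A,\widehat{A'}]=\widehat{[A,A']}$. The map $U\mapsto\widehat U$ is a representation of $\cG$.
\item Suppose that $U\in\cG$ preserves $\cH_+[[\eps]]$, and define $V_U$ by \eqref{eq:V} with $U$ in place of $\sH$. Then $V_U$ is symmetric, and for $\cD\in\mathcal F$,
\[
(\widehat U\cD)(U\bq)=\exp\Bigl(\frac\hbar2V_U(\partial,\partial)\Bigr)\cD(\bq).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The difference $[\widehat A,\widehat{A'}]-\widehat{[A,A']}$ is the scalar obtained by fully contracting the first and last terms of \eqref{eq:quantization} \cite{Giv01}. It is a multiple of the supertrace of $A_{+-}A'_{-+}-A'_{+-}A_{-+}$, where the subscripts denote blocks of the polarization. This operator has finite rank and positive degree, so its supertrace vanishes. The second assertion of (i) follows from the Baker--Campbell--Hausdorff formula.

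For (ii), let $U_{\mathrm d}$ be the block-diagonal part of $U$. Since $\cH_+$ is isotropic, $\Omega(U_{\mathrm d}f_+,U_{\mathrm d}f_-)=\Omega(Uf_+,Uf_-)$ for $f_\pm\in\cH_\pm$. Hence $U_{\mathrm d}\in\cG$. We have $U=U_{\mathrm d}(1+B)$, where $B$ vanishes on $\cH_+$ and $Bf_-=U^{-1}[Uf_-]_+$. As $B^2=0$, the operator $B=\log(1+B)$ is infinitesimally symplectic, which means that $V_U$ is symmetric. By \eqref{eq:quantization}, $\widehat B=\frac\hbar2V_U(\partial,\partial)$, while $\widehat{U_{\mathrm d}}$ is the substitution $\bq\mapsto U^{-1}\bq$. Now apply (i).
\end{proof}

\subsection{The quantum Riemann--Roch theorem}

The difference, reflection and duplication formulas for Bernoulli polynomials give
\begin{equation}
\begin{gathered}
\Phi(a+1;u)=\frac{\Phi(a;u)}{1-au},
\qquad
\Phi(1-a;u)\,\Phi(a;-u)=1,\\
\Phi\bigl(2a;\tfrac u2\bigr)=\Phi(a;u)\,\Phi\bigl(a+\tfrac12;u\bigr).
\end{gathered}
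\label{eq:Phi-rules}
\end{equation}

\begin{proposition}[{\cite[Theorem 1]{CG}}]
\label{prop:QRR}
The operator $\kappa\Delta$ belongs to $\cG$, and
\[
\cD^{\tw}(\kappa^{-1}\bq)=\bigl(\widehat{\kappa\Delta}\,\cD^X\bigr)(\bq).
\]
\end{proposition}

\begin{proof}
We translate the statement of \cite{CG}. Consider the twist of a line bundle $L$ by a class $\mathbf c=\exp\sum_ks_k\operatorname{ch}_k$. The theorem says that the twisted potential, written in the variable $\sqrt{\mathbf c(L)}\,(t-z\mathbf 1)$, is obtained from the untwisted one by quantizing
\begin{equation}
\exp\sum_{m,l\geq0}s_{2m-1+l}\frac{B_{2m}}{(2m)!}\operatorname{ch}_l(L)z^{2m-1},
\qquad s_{-1}=0 .
\label{eq:CG}
\end{equation}
There is also an explicit scalar factor, which equals $1$ when $s_0=0$. The proof in \cite{CG} is unaffected by the presence of other twists of the same kind, so the theorem applies to the $L_i$ one after another.

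For $L_i$ we have $s_0=0$ and $s_k=\sigma_i(k-1)!\,(-\eps/w_i)^k$. The exponent in \eqref{eq:CG} is odd in $z$, and its coefficient of $\eps^k$ has degree $k$. So \eqref{eq:CG} lies in $\cG$, and by Lemma~\ref{lem:quantization} the ordering of the quantized factors is immaterial. Since $B_1=-\frac12$, the exponent equals
\[
\frac12\log\mathbf c(L_i)+\sum_{k\geq1}\frac{s_kz^k}{(k+1)!}B_{k+1}\Bigl(-\frac{a_ic}z\Bigr)
=\frac12\log\mathbf c(L_i)+\sigma_i\log\Phi\Bigl(-\frac{a_ic}z;-\frac{\eps z}{w_i}\Bigr).
\]
By the reflection formula in \eqref{eq:Phi-rules}, the sum over $i$ is $\log(\kappa\Delta)$.
\end{proof}

\subsection{The Virasoro constraints}

Put $\sx=z\ell_0$. Since $\ell_0z=z(\ell_0+1)$, we may define
\begin{equation}
\ell_m=z^{-1}\sx^{m+1}=z^m\ell_0(\ell_0+1)\cdots(\ell_0+m),\qquad m\geq0 .
\label{eq:ell}
\end{equation}
Both $z$ and $\ell_0$ are skew for $\Omega$. Hence $\ell_m=\ell_0(z\ell_0)^m$ is infinitesimally symplectic, and it has degree $m$. Following \cite{Giv01,CGT}, we say that $X$ \emph{satisfies the Virasoro constraints} if
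\begin{equation}
\widehat{\ell_m}\,\cD^X=0\qquad\text{for all }m\geq1 .
\label{eq:Virasoro}
\end{equation}
The constraints with $m=-1,0$ hold for every $X$, so \eqref{eq:Virasoro} is the full Virasoro conjecture for $X$.

\section{Reparametrization and the hypergeometric modification}
\label{sec:operators}

In this section we prove the algebraic statements about $\sH$. They do not depend on the geometry of $X$, so we treat $c$ as an indeterminate.

\subsection{Three algebras of operators}

Let $\cU$ be the algebra generated by commuting elements $c,z^{\pm1}$ and an element $\sN$ with $[\sN,c]=c$ and $[\sN,z]=z$. It has the basis $c^lz^k\sN^r$, and it acts on $\cH$. The element $c/z$ is central.

The \emph{symbol} of an element is obtained by writing it in this basis and replacing $\sN$ by $j$. An element acts on $\cH_j$ as multiplication by its symbol. For a polynomial $P$, the symbol of $z^mP(\ell_0)$ is $z^mP(j+c/z)$.

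We use two subalgebras of $\cU$:
\[
\cR=\operatorname{span}\{c^lz^k\sN^r: k,l,r\geq0\},
\qquad
\cE=\bigoplus_{m\geq0}z^m\,\bC[\ell_0].
\]
The algebra $\cR$ preserves $\cH_+$, and $z\cR=\cR z$ is a two-sided ideal of $\cR$. The algebra $\cE$ acts on $\bC[x]$ by
\begin{equation}
z\mapsto\int_0^x,\qquad\ell_0\mapsto x\partial_x .
\label{eq:model}
\end{equation}
In the basis $e_a=x^a/a!$ we have $z^mP(\ell_0)e_a=P(a)e_{a+m}$, so this action is faithful. By \eqref{eq:ell}, $\ell_m$ acts as $x^{m+1}\partial_x$.

\begin{lemma}
\label{lem:intersection}
If $z^mP(\ell_0)$ lies in $\cR$, then it is a polynomial in $z$ and $\sx$.
\end{lemma}

\begin{proof}
Let $r=\deg P$. The monomial $c^rz^{m-r}$ occurs in the symbol with nonzero coefficient, so $r\leq m$. The elements
\[
z^{m-l}\sx^l=z^m\ell_0(\ell_0+1)\cdots(\ell_0+l-1),\qquad 0\leq l\leq m,
\]
span all $z^mP(\ell_0)$ with $\deg P\leq m$.
\end{proof}

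\subsection{The operator of a reparametrization}

The series $W$ and $\xi$ have the form $y+\sum_{m\geq1}(\text{const})\,\eps^my^{m+1}$, so $\varphi$ has the same form in $x$. Define polynomials $g_m$ and an element $\sG\in\cE[[\eps]]$ by
\begin{equation}
\eps^mg_m(a)=(a+1)\cdots(a+m)\,[x^m]\Bigl(\frac{\varphi(x)}x\Bigr)^a,
\qquad
\sG=\sum_{m\geq0}\eps^mz^mg_m(\ell_0).
\label{eq:G}
\end{equation}
Comparison of symbols with \eqref{eq:h} gives
\begin{equation}
\sH=\Delta\,\sG .
\label{eq:factorization}
\end{equation}
Write $D=\eps\,\partial/\partial\eps$ and $\theta(x)=x-\varphi(x)/\varphi'(x)$.

\begin{lemma}
\label{lem:G}
There are constants $u_m$ such that
\begin{equation}
\sG=\exp\sum_{m\geq1}u_m\eps^m\ell_m .
\label{eq:log-G}
\end{equation}
In particular $\sG\in\cG$. Furthermore,
\begin{equation}
(D\sG)\,\sG^{-1}=z^{-1}\theta(\sx),
\qquad
\theta(\xi(y))=\xi(y)-y .
\label{eq:G-flow}
\end{equation}
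\end{lemma}

\begin{proof}
In the representation \eqref{eq:model},
\[
\sG e_a=\sum_m\eps^mg_m(a)\frac{x^{a+m}}{(a+m)!}=\frac{\varphi(x)^a}{a!}.
\]
Thus $\sG$ acts on $\bC[x][[\eps]]$ as the ring automorphism $F\mapsto F\circ\varphi$. It is the identity modulo $\eps$, so its logarithm is a derivation. The coefficient of $\eps^m$ in this derivation raises degrees by $m$, so it is a multiple of $x^{m+1}\partial_x$. Faithfulness gives \eqref{eq:log-G}.

By homogeneity, $D\varphi=x\varphi'-\varphi=\theta\varphi'$. Hence $D(F\circ\varphi)=\theta\,\partial_x(F\circ\varphi)$ for $F\in\bC[x]$. Writing $\theta=\sum_{m\geq1}\theta_m\eps^mx^{m+1}$, we obtain
\[
(D\sG)\sG^{-1}=\sum_m\theta_m\eps^m\ell_m=z^{-1}\theta(\sx).
\]
Finally, differentiating $\varphi(\xi)=W$ gives $\varphi(\xi)/\varphi'(\xi)=W\xi'/W'=y$.
\end{proof}

\subsection{Cancellation of the pole}

\begin{proposition}
\label{prop:regular}
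The operator $\sH$ belongs to $\cR[[\eps]]$.
\end{proposition}

\begin{proof}
In this proof $\equiv$ denotes congruence modulo $z\cR[[\eps]]$. The expression $z^{k+1}B_{k+1}(1+a_ic/z)$ is a polynomial in $c$ and $z$, equal to $(a_ic)^{k+1}$ at $z=0$. Therefore
\begin{equation}
z\log\Delta\in\bC[c,z][[\eps]],
\qquad
zD\log\Delta\equiv-\sum_i\sigma_i\sum_{k\geq1}\frac{\eps^k(a_ic)^{k+1}}{(k+1)w_i^k}.
\label{eq:pole}
\end{equation}
On the other hand, \eqref{eq:phi} gives
\[
\xi'(y)=1+\sum_i\sigma_i\sum_{k\geq1}\frac{\eps^ka_i^{k+1}y^k}{w_i^k}.
\]
It follows that $zD\log\Delta\equiv c-\xi(c)$.

The coefficient of $\eps^m$ in $\Delta$ is homogeneous of degree $m$ in $c$ and $z$. Thus $[\sN,\Delta]=D\Delta$, and
\[
\Delta\,\sx\,\Delta^{-1}=z\sN+c-zD\log\Delta\equiv\xi(c).
\]
Since $z\cR$ is an ideal, we may apply $\theta$ to this congruence. By \eqref{eq:factorization} and \eqref{eq:G-flow},
\[
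z\,(D\sH)\,\sH^{-1}=zD\log\Delta+\theta(\Delta\,\sx\,\Delta^{-1})
\equiv c-\xi(c)+\theta(\xi(c))=0 .
\]
So $(D\sH)\sH^{-1}=\sum_{m\geq1}\eps^mK_m$ with $K_m\in\cR$. The coefficients of $\sH=\sum_m\eps^m\sH_m$ satisfy $\sH_0=1$ and $m\sH_m=\sum_{l=1}^mK_l\sH_{m-l}$. By induction they lie in $\cR$.
\end{proof}

\subsection{Comparison with the hypergeometric modification}

Let $j_0=(3-n)/2$ be the weight of $z\mathbf 1$. Define $\sM\in\cU[[\eps]]$ as the element with symbol
\begin{equation}
\frac{\Delta(c,z)}{\Delta\bigl(c+(j-j_0)z,z\bigr)} .
\label{eq:M}
\end{equation}
By the dimension constraint, the coefficient of $Q^\beta$ in the small $J$-function $J(-z)=-z\mathbf 1+O(1/z)$ has weight $j_0-d_\beta$. Since $-a_id_\beta=L_i\cdot\beta$, the difference formula in \eqref{eq:Phi-rules} shows that $\sM$ multiplies this coefficient by
\[
\prod_i\ \prod_{k=1}^{L_i\cdot\beta}
\Bigl(\frac{w_i\lambda+c_1(L_i)-kz}{w_i\lambda}\Bigr)^{-\sigma_i}.
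\]
For $l<0$, a product over $1\leq k\leq l$ means the inverse of the product over $l<k\leq0$. Thus $\sM J$ is the hypergeometric modification of \cite{CG,CCIT}, in the normalization \eqref{eq:potential}.

\begin{proposition}
\label{prop:polar}
Each coefficient of $\sP=\sH^{-1}\sM$ is a polynomial in $z$ and $\sx$.
\end{proposition}

\begin{proof}
By \eqref{eq:pole}, $\log\Delta$ has at most a simple pole at $z=0$. Its residue is unchanged under $c\mapsto c+(j-j_0)z$, so $\sM\in\cR[[\eps]]$. Proposition~\ref{prop:regular} then gives $\sP\in\cR[[\eps]]$.

The coefficient of $\eps^m$ in $\Delta(c,z)^{-1}$ is $z^m$ times a polynomial in $c/z$. Hence the coefficient of $\eps^m$ in $\Delta^{-1}\sM$ lies in $z^m\bC[\ell_0]$. The same is true of $\sP=\sG^{-1}\Delta^{-1}\sM$, and Lemma~\ref{lem:intersection} applies.
\end{proof}

\begin{remark}
The factor $\sP$ cannot be omitted. For the single bundle $K_X$ with $w=\sigma=1$, the coefficient of $\eps$ in $\sP$ is $\frac{n-3}2\sx$ plus a multiple of $z$. The operator $\sx$ is not infinitesimally symplectic, so in this case $\sM$ fails to be symplectic whenever $n\neq3$.
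\end{remark}

\section{Proof of the main theorems}
\label{sec:proof}

In this section we quantize the factorization \eqref{eq:factorization}. We treat general twists first, then the canonical twist, and finally threefolds.

\subsection{General twists}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Proposition~\ref{prop:QRR} and Lemma~\ref{lem:G}, the operator $U=\kappa\sH=(\kappa\Delta)\sG$ lies in $\cG$. This says that $\Omega^{\tw}(\sH f_1,\sH f_2)=\Omega(f_1,f_2)$. The other assertions of (i) are Propositions~\ref{prop:regular} and~\ref{prop:polar}.

By Proposition~\ref{prop:regular}, $U$ preserves $\cH_+[[\eps]]$. Multiplication by $\kappa$ commutes with $[\,\cdot\,]_+$, so $V_U=V$. Lemma~\ref{lem:quantization} and Proposition~\ref{prop:QRR} now give
\begin{align*}
\exp\Bigl(\frac\hbar2V(\partial,\partial)\Bigr)\cD^X(\bq)
&=\bigl(\widehat{\kappa\Delta}\,\widehat\sG\,\cD^X\bigr)(U\bq),\\
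\cD^{\tw}(\sH\bq)&=\bigl(\widehat{\kappa\Delta}\,\cD^X\bigr)(U\bq).
\end{align*}
The operator $\widehat{\kappa\Delta}$ and the substitution $\bq\mapsto U\bq$ are invertible. Therefore, for every $X$, the identity \eqref{eq:main} is equivalent to
\begin{equation}
\exp\Bigl(\sum_{m\geq1}u_m\eps^m\widehat{\ell_m}\Bigr)\cD^X=\cD^X .
\label{eq:invariance}
\end{equation}
This follows from \eqref{eq:Virasoro}, which proves (ii).
\end{proof}

\begin{remark}
\label{rem:genus-zero}
The leading term of \eqref{eq:main} in $\hbar$ says that $\sH$ maps the Lagrangian cone of $X$ to the twisted cone. The cone of $X$ is ruled by the subspaces $zT$, where $T$ runs over its tangent spaces, and each of them is preserved by $z$ and by $z\ell_0$ \cite{Giv04}. Hence $\sP J$ lies on the cone of $X$, and $\sM J=\sH\sP J$ lies on the twisted cone. This is the genus-zero quantum Lefschetz theorem.
\end{remark}

\subsection{The canonical twist}

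\begin{proof}[Proof of Theorem~\ref{thm:canonical}]
In both cases of \eqref{eq:Y}, each nonzero $a_i$ equals $w_i$, and $\sum_ia_i=1$. Hence
\[
W=\frac y{1-\eps y},\qquad
\xi=-\frac1\eps\log(1-\eps y),\qquad
\varphi(x)=\frac{e^{\eps x}-1}\eps .
\]

(i) For an integer $a\geq0$, formula \eqref{eq:G} shows that $g_m(a)$ is the Stirling number of the second kind $S(a+m,a)$. The ordinary generating function of these numbers and \eqref{eq:Phi-rules} give
\[
\sum_mg_m(a)u^m=\prod_{k=1}^a\frac1{1-ku}=\frac{\Phi(1+a;u)}{\Phi(1;u)} .
\]
The coefficients of the first and last series are polynomials in $a$, so they agree for all $a$.

Abbreviate $\Phi(a;\eps z)$ to $\Phi(a)$, and put $\rho=c/z$. The symbol of $\sG$ is $\Phi(1+j+\rho)/\Phi(1)$. By \eqref{eq:Phi-rules}, the summands $\cO$, $K_X$, $K_X^{-1}$ and $K_X^2$ contribute to $\Delta$ the respective factors
\[
\Phi(1),\qquad\frac1{\Phi(1+\rho)},\qquad\Phi(\rho),\qquad
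\frac1{\Phi(\frac12+\rho)\,\Phi(1+\rho)} .
\]
Consequently,
\[
h_j=\frac{\Phi(1+j+\rho)}{\Phi(1+\rho)}\quad(n\text{ odd}),
\qquad
h_j=(1-\eps c)\frac{\Phi(1+j+\rho)}{\Phi(\frac12+\rho)}\quad(n\text{ even}).
\]
We have $j\in\mathbb Z$ in the first case and $j\in\frac12+\mathbb Z$ in the second. The difference formula gives \eqref{eq:h-canonical}.

(ii) Let $\phi\in H^{p,*}$ and $b=p+(1-n)/2$. Consider $f=\phi z^{-k-1}$ with $k\geq0$, which has weight $j=b-k-1$. By \eqref{eq:h-canonical} there are three cases.
\begin{itemize}
\item If $j<0$, then $h_j$ is a polynomial in $z$ of degree less than $-j$. So $\sH f$ is a Laurent polynomial of degree less than $-b$.
\item If $j=0$, then $\sH f=f$.
\item The case $j>0$ requires $b>1$, and it occurs for only finitely many $k$.
\end{itemize}
Apart from finitely many terms, the brackets in \eqref{eq:V} therefore lie in the free $\bC[[\eps]]$-module of finite rank spanned by $z^lH$ with $0\leq l<(n-1)/2$. This proves that $V$ has finite rank. The same list shows that $[\sH f]_+=0$ when $0\leq b\leq1$. For $n\leq1$ this covers all classes, so $V=0$.

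Let $n=2$ or $3$. Only $p=0$ and $p=n$ can contribute. For $p=0$ we have $\sH\phi=(1-\eps c)\phi$, and
\[
\sH f=z^{-k-1}\prod_{l=0}^k\bigl(1-\eps c+\eps(\nu+l)z\bigr)\cdot\sH\phi .
\]
Hence $\sH^{-1}[\sH f]_+=\eps^{k+1}\nu(\nu+1)\cdots(\nu+k)\,\phi$. These terms give the component of $V$ in $H^{n,*}[z]\otimes H^{0,*}[z]$, and it is the tensor on the right of \eqref{eq:V-low}. Since $c$ annihilates $H^{n,*}$, the terms with $p=n$ lie in $H^{0,*}[z]\otimes H^{n,*}[z]$. By the symmetry of $V$ they form the transpose of the first component. This proves \eqref{eq:V-low}.

(iii) One implication is Theorem~\ref{thm:general}. Conversely, assume \eqref{eq:main}, or equivalently \eqref{eq:invariance}. Applying \eqref{eq:log-G} to the function $x$ gives
\[
\varphi(x)=x+u_1\eps x^2+(u_2+u_1^2)\eps^2x^3+O(\eps^3),
\]
so $u_1=\frac12$ and $u_2=-\frac1{12}$. Since $\cD^X$ does not depend on $\eps$, the coefficient of $\eps$ in \eqref{eq:invariance} gives $\widehat{\ell_1}\cD^X=0$. The coefficient of $\eps^2$ then gives $\widehat{\ell_2}\cD^X=0$. The remaining constraints follow from $[\ell_1,\ell_m]=(m-1)\ell_{m+1}$ and Lemma~\ref{lem:quantization}(i).
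\end{proof}

\begin{remark}
For $n=3$ we have $j_0=0$, and \eqref{eq:M} coincides with \eqref{eq:h-canonical}. The hypergeometric modification for the canonical bundle of a threefold is therefore symplectic. Its quantization computes the theory of $K_X\times\bC$ rather than that of $K_X$, a difference that is invisible in genus zero. Part (iii) should be compared with \cite[Proposition 3.1]{LW26}, where each Virasoro constraint is written as an integral over the universal curve plus nodal terms.
\end{remark}

\subsection{Threefolds}

\begin{proof}[Proof of Theorem~\ref{thm:threefold}]
For $n=3$ the vector $z\mathbf 1$ has weight $0$, so it is fixed by $\sH$. By assumption $H^{0,*}=\bC\mathbf 1$. Put
\[
v(z)=\sum_{k\geq0}v_kz^k\,\pt,\qquad v_k=(-1)^k(k+1)!\,\eps^{k+1},
\]
and let $Z(r,s)$ be the value of $\cD^X$ at $t=r\mathbf 1+s\,v(z)$. Then \eqref{eq:main} and \eqref{eq:V-low} give
\begin{equation}
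\cD^{\tw}\big|_{t=0}=e^{\hbar\partial_r\partial_s}Z(r,s)\big|_{r=s=0}.
\label{eq:contraction}
\end{equation}

We first compute the degree-zero part of $\log Z$. A connected invariant of degree zero with two point insertions vanishes. With one point insertion and $g\geq1$, the obstruction class restricts to $\pm c_g(\mathbb E)^3$, where $\mathbb E$ is the Hodge bundle. This vanishes by Mumford's relation. With only unit insertions, the invariant vanishes for dimension reasons unless there are no markings. What remains is a constant $C$, independent of $r$ and $s$, and the invariants $\langle\tau_k(\pt)\tau_0(\mathbf 1)^{k+2}\rangle_{0,0}=1$. Thus
\[
\log Z\big|_{Q=0}=C+\frac s\hbar\,\omega(r),
\qquad
\omega(r)=\sum_{k\geq0}v_k\frac{r^{k+2}}{(k+2)!}=r-\frac1\eps\log(1+\eps r).
\]

In nonzero degree, the string equation replaces $r\mathbf 1+sv$ by $s[e^{r/z}v]_+$. By the binomial series,
\[
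[e^{r/z}v]_+=\sum_{k\geq0}(1+\eps r)^{-k-2}\,v_kz^k\,\pt .
\]
An invariant $\langle\prod_l\tau_{k_l}(\pt)\rangle'_{g,\beta}$ vanishes unless $\sum_l(k_l+2)=d_\beta$. It follows that
\begin{equation}
Z(r,s)=e^{C}e^{s\omega(r)/\hbar}\sum_\beta Q^\beta(1+\eps r)^{-d_\beta}P_\beta(s),
\label{eq:Z}
\end{equation}
where $P_0=1$ and, for $\beta\neq0$,
\[
P_\beta(s)=\sum_g\hbar^{g-1}\Bigl\langle\exp\Bigl(s\sum_kv_k\tau_k(\pt)\Bigr)\Bigr\rangle'_{g,\beta}.
\]
Each $P_\beta$ is a polynomial in $s$.

The equation $r=b+\omega(r)$ has the solution $r(b)=(e^{\eps b}-1)/\eps$. For any series $F$, Lagrange's inversion formula states that
\[
\sum_{m\geq0}\frac1{m!}\,\partial_b^m\bigl(\omega(b)^mF(b)\bigr)=F(r(b))\,r'(b).
\]
For $F(r)=(1+\eps r)^{-d}$ the right side is $e^{(1-d)\eps b}$. Hence, for $l\geq0$,
\[
e^{\hbar\partial_r\partial_s}\Bigl(s^le^{s\omega(r)/\hbar}F(r)\Bigr)\Big|_{r=s=0}
=\hbar^l\sum_{m\geq0}\frac1{m!}\,\partial_r^{m+l}\bigl(\omega^mF\bigr)\Big|_{r=0}
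=\bigl((1-d)\eps\hbar\bigr)^l .
\]
Substituting \eqref{eq:Z} into \eqref{eq:contraction}, we obtain
\[
\cD^{\tw}\big|_{t=0}=e^C\sum_\beta Q^\beta P_\beta\bigl((1-d_\beta)\eps\hbar\bigr).
\]

We have $\eps v_k=(-\eps)^{k+2}(k+1)!$. By the dimension constraint, the powers of $-\eps$ in each term multiply to $(-\eps)^{d_\beta}$. According to \eqref{eq:normalization}, $\mathsf Z_\beta(Y)$ is obtained by removing $e^C$, multiplying by $\lambda^{d_\beta}$, and setting $\hbar=-\lambda^2$. This gives \eqref{eq:threefold}.
\end{proof}

\begin{remark}
The genus-zero one-point values of the insertion in \eqref{eq:threefold} are the numbers $(d_\beta-1)!\,\langle\tau_{d_\beta-2}(\pt)\rangle_{0,\beta}$. For Fano $X$ these are, up to sign, the coefficients of the mirror map of $K_X$. A similar coupling of the string operator to factorially weighted point descendants occurs in the Virasoro operators for stable pairs \cite{MOOP}.
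\end{remark}

\subsection{An example: lines in projective space}

Let $X=\bP^3$ and let $\beta$ be the class of a line, so that $d_\beta=4$. Only $\tau_2(\pt)$ and $\tau_0(\pt)^2$ contribute to \eqref{eq:threefold}. Their stable pair series are recorded in \cite{Pan}, and the correspondence of \cite{PP} converts them into
\begin{align*}
\sum_g(-\lambda^2)^{g-1}\langle\tau_2(\pt)\rangle'_{g,\beta}&=-\frac{5+\cosh\lambda}{6\lambda^2},\\
\sum_g(-\lambda^2)^{g-1}\langle\tau_0(\pt)^2\rangle'_{g,\beta}&=\frac{2-2\cosh\lambda}{\lambda^4}.
\end{align*}
They enter \eqref{eq:threefold} with coefficients $18\lambda^2$ and $\frac92\lambda^4$. Therefore
\begin{equation}
\mathsf Z_\beta(K_{\bP^3}\times\bC)=-6\,(e^\lambda+1+e^{-\lambda}).
\label{eq:lines}
\end{equation}

The membrane prediction of \cite{BS,GPS} can be computed independently. It is the equivariant virtual $\hat A$-genus of the space $\mathrm{Gr}(2,4)\times\bC$ of lines in $Y$. The obstruction bundle has weight $\lambda$ and is dual to $\operatorname{Sym}^2S^\vee(1)$, where $S$ is the tautological bundle. The symmetrized Koszul complex, twisted by $K_{\mathrm{Gr}}^{1/2}$, has the terms
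\[
\cO(-5),\qquad\operatorname{Sym}^2S^\vee(-4),\qquad\operatorname{Sym}^2S,\qquad\cO(1).
\]
Their Euler characteristics are $6,0,0,6$. The prediction is thus
\[
\frac{6\,(e^{3\lambda/2}-e^{-3\lambda/2})}{e^{-\lambda/2}-e^{\lambda/2}},
\]
which agrees with \eqref{eq:lines} in every genus.

\section{Conclusion}
\label{sec:conclusion}

We have shown that, for line bundles proportional to the canonical class, the pole of the quantum Riemann--Roch operator is cancelled by one explicit element of the Virasoro group. The product is a symplectic form of the hypergeometric modification. Under the Virasoro constraints, its quantization computes the twisted theory in all genera. For the canonical twist the reparametrization is the exponential map, and what remains of the quantization beyond a linear change of variables has finite rank.

Two questions are left open. For a line bundle $L$ not proportional to $K_X$, the degree $L\cdot\beta$ cannot be read from the grading of $\cH$. An analogue of Theorem~\ref{thm:general} would then have to act on the Novikov variables as well. This is the situation for a general fivefold $\operatorname{Tot}(L_1\oplus L_2)$ with $L_1\otimes L_2=K_X$. It would also be valuable to prove \eqref{eq:main} for the canonical twist directly from the geometry of $Y$. By Theorem~\ref{thm:canonical}(iii), this would give an independent proof of the Virasoro constraints.

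\begin{thebibliography}{99}

\bibitem{Ale15} A.~Alexandrov, \emph{Enumerative geometry, tau-functions and Heisenberg--Virasoro algebra}, Comm. Math. Phys. \textbf{338} (2015).

\bibitem{Ale21} A.~Alexandrov, \emph{KP integrability of triple Hodge integrals. III. Cut-and-join description, KdV reduction, and topological recursion}, arXiv:2108.10023.

\bibitem{BS} A.~Brini and Y.~Schuler, \emph{Refined Gromov--Witten invariants}, arXiv:2410.00118.

\bibitem{CCIT} T.~Coates, A.~Corti, H.~Iritani and H.-H.~Tseng, \emph{Computing genus-zero twisted Gromov--Witten invariants}, Duke Math. J. \textbf{147} (2009).

\bibitem{CG} T.~Coates and A.~Givental, \emph{Quantum Riemann--Roch, Lefschetz and Serre}, Ann. of Math. \textbf{165} (2007).

\bibitem{CGT} T.~Coates, A.~Givental and H.-H.~Tseng, \emph{Virasoro constraints for toric bundles}, Forum Math. Pi \textbf{12} (2024).

\bibitem{Dub} B.~Dubrovin, \emph{On almost duality for Frobenius manifolds}, Amer. Math. Soc. Transl. Ser. 2 \textbf{212} (2004).

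\bibitem{EHX} T.~Eguchi, K.~Hori and C.-S.~Xiong, \emph{Quantum cohomology and Virasoro algebra}, Phys. Lett. B \textbf{402} (1997).

\bibitem{FP} C.~Faber and R.~Pandharipande, \emph{Hodge integrals and Gromov--Witten theory}, Invent. Math. \textbf{139} (2000).

\bibitem{FL} H.~Fan and Y.-P.~Lee, \emph{Towards a quantum Lefschetz hyperplane theorem in all genera}, Geom. Topol. \textbf{23} (2019).

\bibitem{FLZ} B.~Fang, C.-C.~M.~Liu and Z.~Zong, \emph{On the remodeling conjecture for toric Calabi--Yau 3-orbifolds}, J. Amer. Math. Soc. \textbf{33} (2020).

\bibitem{GPS} A.~Giacchetto, R.~Pandharipande and Y.~Schuler, \emph{Membranes and maps}, arXiv:2609.02409.

\bibitem{Giv96} A.~Givental, \emph{Equivariant Gromov--Witten invariants}, Int. Math. Res. Not. (1996), no.~13.

\bibitem{Giv01} A.~Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. \textbf{1} (2001).

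\bibitem{Giv04} A.~Givental, \emph{Symplectic geometry of Frobenius structures}, in: Frobenius manifolds, Aspects Math. E36, Vieweg, 2004.

\bibitem{GP} T.~Graber and R.~Pandharipande, \emph{Localization of virtual classes}, Invent. Math. \textbf{135} (1999).

\bibitem{IMM} H.~Iritani, E.~Mann and T.~Mignon, \emph{Quantum Serre theorem as a duality between quantum D-modules}, Int. Math. Res. Not. (2016), no.~9.

\bibitem{Kim} B.~Kim, \emph{Quantum hyperplane section theorem for homogeneous spaces}, Acta Math. \textbf{183} (1999).

\bibitem{Lee} Y.-P.~Lee, \emph{Quantum Lefschetz hyperplane theorem}, Invent. Math. \textbf{145} (2001).

\bibitem{LP} H.~Lho and R.~Pandharipande, \emph{Stable quotients and the holomorphic anomaly equation}, Adv. Math. \textbf{332} (2018).

\bibitem{LYZZ} S.-Q.~Liu, D.~Yang, Y.~Zhang and C.~Zhou, \emph{On equivariant Gromov--Witten invariants of resolved conifold with diagonal and anti-diagonal actions}, Lett. Math. Phys. \textbf{112} (2022).

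\bibitem{LW26} X.~Liu and C.~Wang, \emph{An AI-generated proof of Virasoro conjecture for Gromov--Witten invariants}, arXiv:2612.22837.

\bibitem{LW16} X.~Liu and G.~Wang, \emph{Connecting the Kontsevich--Witten and Hodge tau-functions by the $\widehat{GL(\infty)}$ operators}, Comm. Math. Phys. \textbf{346} (2016).

\bibitem{MOOP} M.~Moreira, A.~Oblomkov, A.~Okounkov and R.~Pandharipande, \emph{Virasoro constraints for stable pairs on toric threefolds}, Forum Math. Pi \textbf{10} (2022).

\bibitem{NO} N.~Nekrasov and A.~Okounkov, \emph{Membranes and sheaves}, Algebr. Geom. \textbf{3} (2016).

\bibitem{OP} A.~Okounkov and R.~Pandharipande, \emph{Virasoro constraints for target curves}, Invent. Math. \textbf{163} (2006).

\bibitem{OAI} OpenAI, \emph{Virasoro constraints for projective complete intersections}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Pan} R.~Pandharipande, \emph{Descendents for stable pairs on 3-folds}, Proc. Sympos. Pure Math. \textbf{99} (2018).

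\bibitem{PP} R.~Pandharipande and A.~Pixton, \emph{Gromov--Witten/Pairs descendent correspondence for toric 3-folds}, Geom. Topol. \textbf{18} (2014).

\bibitem{Tel} C.~Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. \textbf{188} (2012).

\bibitem{XYZ} D.~Xiong, J.~Yu and J.~Zhou, \emph{All-genus equivalence between $\bP^1$ and resolved conifold with diagonal and anti-diagonal actions via topological recursion}, arXiv:2611.35709.

\bibitem{YZ} D.~Yang and D.~Zagier, \emph{Mapping partition functions}, arXiv:2308.03568.

\end{thebibliography}

\end{document}
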